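\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Ev}{\widetilde{\mathbf{E}}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Power-law transit-time factor for collisionless wave heating in a multicusp magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasilinear energy diffusion coefficient of free particles in a multicusp field is evaluated at high frequency from the full two-dimensional dynamics. A one-dimensional model of Dewar and Ciubotariu gave a transit-time factor falling like $w^{3/2}e^{-2w}$, where $w$ is proportional to the product of frequency and transit time. For the problem which that model approximates, the factor is shown to be asymptotic to $\pi^3/(40w^2)$. If the electric field is tangential to the wall, the factor tends to the constant $\pi/4$. Band-averaged formulas with uniform error bounds are derived for the exact field of a ring or a straight fence of line dipoles, for all axial momenta of the free particles and without any assumption of ergodicity. A sum rule, bounds on the low-frequency limit, and the heating rate of a Maxwellian are also found. For the laboratory parameters used to illustrate the earlier theory, the asymptotic transit-time factor rises from about $10^{-154}$ to about $10^{-5}$.
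\end{abstract}

\maketitle

\section{Introduction}

A weak periodic force acting on a chaotic Hamiltonian system makes its energy diffuse. To lowest order in the amplitude, the diffusion coefficient $D$ is a power spectrum of the \emph{unperturbed} motion, taken at the driving frequency $\omega$. This description grew out of the study of slowly driven ergodic systems \cite{ott79,wilkinson90}. It was developed for wave heating of plasmas by Dewar and Ciubotariu \cite{dc99}, and for rapid driving of general systems by Hodson and Jarzynski \cite{hj21a}. The difficulty in applying it is that the spectrum of a nonintegrable motion can seldom be calculated. One exception is a billiard, where the velocity jumps at the wall give $D\propto\omega^{-2}$ at high frequency \cite{hj21b}. A smooth wall is expected to give a far more rapid decay.

The system considered in Ref.~\cite{dc99} is a cylinder of radius $a$ lined with $2n$ magnetic line dipoles of alternating sign. For the \emph{free particles}, those able to reach the weak-field interior, the result at large $n$ was
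\begin{equation}
D=\frac{4}{3\pi}\frac{q^2|\Ev|^2v^3}{\omega^2a}\,G ,\qquad
w\equiv\frac{\pi\omega\tau_{\rm tr}}{2},\qquad \tau_{\rm tr}\equiv\frac{a}{nv}.
\label{eq:Dform}
\end{equation}
Here $q$ and $v$ are the charge and speed, $\Ev$ is the wave amplitude, and $G(w)$ is the \emph{transit-time factor}. It was evaluated for low energy, zero axial canonical momentum $p_z$, and $\Ev$ normal to the wall, after the cusp field had been replaced by a one-dimensional field of the same strength. This gave
\begin{equation}
G_{\rm 1D}=\frac{3w^2}{2}\int_0^1\frac{s\,{\rm cosech}^2(w/s)}{(1-s^2)^{1/2}}\,ds
\sim3\sqrt\pi\,w^{3/2}e^{-2w}.
\label{eq:G1D}
\end{equation}
The model was meant for the majority of particles, which are reflected nonadiabatically. Its authors pointed out that a few particles reach cyclotron resonance in the cusps, but left their contribution uncalculated. We know of no later evaluation of $D$ for this geometry.

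In this paper we dispense with the one-dimensional model. Keeping the other assumptions behind \eq{eq:G1D}, we prove that
\begin{equation}
G_x\sim\frac{\pi^3}{40w^2},\qquad G_y,\;G_z\to\frac{\pi}{4}\qquad(w\to\infty),
\label{eq:main}
\end{equation}
where the subscript gives the direction of $\Ev$, $x$ being normal to the wall. There is thus no exponential suppression, and a tangential field heats as strongly as the uncorrected Fermi formula predicts, apart from a factor $\pi/4$. For averages of $G$ over a narrow band of frequencies we also remove the restrictions to low energy and to $p_z=0$, and obtain the leading term for every $n\ge2$.

The mechanism behind \eq{eq:main} is a familiar one. Passage through cyclotron resonance in a nonuniform field was analyzed by Kuckes \cite{kuckes68} and by Jaeger, Lichtenberg and Lieberman \cite{jll72,ll73}, and is reviewed by Timofeev \cite{timofeev73}. Indeed, our leading term for a field transverse to the cusps is the usual local cyclotron absorption, weighted by the volume open to free particles. That theory presupposes a magnetized orbit, however, whereas a free particle spends most of its time where the magnetic moment has no meaning. We must therefore bound the contribution of this nonintegrable motion without being able to solve it. In addition, the usual absorption vanishes in the case treated in Ref.~\cite{dc99}, since $\Ev$ then points along the cusps. We find that $G_x$ comes from the \emph{second} cyclotron harmonic.

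In Sec.~\ref{sec:H0} we define the magnetic fields, and in Sec.~\ref{sec:dyn} we derive the properties of the orbits that will be needed. The diffusion coefficient is put in spectral form in Sec.~\ref{sec:QL}. Its band averages are found in Sec.~\ref{sec:band}, and its value for a monochromatic wave is found by an independent method in Sec.~\ref{sec:mono}. Section~\ref{sec:disc} gives numbers for a laboratory device and sets out the limitations of the results.

\section{Unperturbed Hamiltonian}
\label{sec:H0}

\subsection{Flux functions and units}

As in Ref.~\cite{dc99}, the vector potential is $\psi(x,y)\mathbf{e}_z$, with $\psi=\re\Psi(\zeta)$ and $\Psi$ analytic in $\zeta\equiv x+iy$. The unit of length is $a/n$ and the unit of $\psi$ is $nK/a$, where $K$ is the dipole strength. We set $m=q=1$, absorbing the sign of the charge in the fields. The cyclotron frequency then equals the field strength $B=|\Psi'|$, and
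\begin{equation}
H_0=\tfrac12\left[p_x^2+p_y^2+(p_z-\psi)^2\right]=\calE=\tfrac12v^2 .
\end{equation}
The equations of motion are
\begin{equation}
\ddot\zeta=v_z\,[\Psi'(\zeta)]^*,\qquad v_z=p_z-\psi .
\label{eq:motion}
\end{equation}

We use the three flux functions introduced in Ref.~\cite{dc99}:
\begin{equation}
\Psi=\begin{cases}
\sech[n\ln(\zeta/n)], & |\zeta|<n\quad\text{(\emph{ring}, $n\ge2$)},\\
\sech\zeta, & x<0\quad\text{(\emph{fence})},\\
2e^{\zeta} & \text{(\emph{exponential field})}.
\end{cases}
\end{equation}
The ring is exact, the fence is its large-$n$ limit, and the exponential field is the low-energy limit of the fence. In the last two we take $y$ modulo $2\pi n$, so that there are always $2n$ cusps.

Free particles have $|p_z|\le v$, and hence $|\psi|\le2v$. In the ring and the fence $|\psi|\ge1$ on the line of magnets, so all of them are confined if $v\le v_0<\frac12$, as we assume. Constants implied by $O(\cdot)$ and $\lesssim$ may depend on the fixed number $v_0$, but not on $n$, $v$, $p_z$, the frequency, or the orbit. We write $X\asymp Y$ when $X\lesssim Y\lesssim X$.

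\subsection{Flux coordinates}

Write $\Psi=\psi+i\chi$. The function $\sech\xi$, regarded as a function of $e^\xi$, maps the unit disk conformally onto the plane cut along the real rays $|\Psi|\ge1$. In all three fields the accessible region is therefore an $n$-fold cover of the strip $|\psi-p_z|\le v$, apart from the point $\Psi=0$. The ends $\chi\to\pm\infty$ are the cusps, and $dx\,dy=d\psi\,d\chi/B^2$.

Put $\nu=1/n$ for the ring and $\nu=0$ for the fence. If $\Psi=\sech\xi$, then $\Psi'=\Psi(1-\Psi^2)^{1/2}e^{-\nu\xi}$, so that
\begin{equation}
\Lambda\equiv\frac{d\ln\Psi'}{d\ln\Psi}=1-\frac{\Psi^2}{1-\Psi^2}-\frac{\nu}{(1-\Psi^2)^{1/2}} .
\end{equation}
In the exponential field $\Lambda=1$. In every case $\Lambda$ is bounded in the strip, and $\frac12\le\Lambda\le2$ on the \emph{cusp axis} $\psi=0$.

Let $b$ be the field strength on the axis. It is an even function of $\chi$, given for $\chi>0$ by
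\begin{equation}
b=\chi(1+\chi^2)^{1/2}\left[\frac{1+(1+\chi^2)^{1/2}}{\chi}\right]^{\nu},
\label{eq:b}
\end{equation}
or by $b=\chi$ in the exponential field. Its scale length along the axis is
\begin{equation}
L=\left|\frac{d\chi}{db}\right|=\frac{|\chi|}{\Lambda b}.
\label{eq:L}
\end{equation}
We write $L(\omega)$ for the value of $L$ where $b=\omega$. In the exponential field $L=1$, and in the fence
\begin{equation}
L(\omega)=\left[\frac{1+(1+4\omega^2)^{1/2}}{2(1+4\omega^2)}\right]^{1/2}.
\label{eq:Lfence}
\end{equation}

For $|\chi|\ge v$, the bound on $\Lambda$ shows that $\ln\Psi'$ varies by $O(v/|\chi|)$ across the strip. Hence $B\asymp b$ there, and both $B/b$ and the direction of the field are within $O(v/|\chi|)$ of their values on the axis.

\section{Unperturbed particle dynamics}
\label{sec:dyn}

\subsection{Gyration and invariant measure}

Set $\Psi'=Be^{i\beta}$ and $\dot\zeta e^{i\beta}=v_1+iv_\parallel$. Thus $v_1$ is the velocity along $\mathbf{e}_1\equiv\nabla\psi/B$, and $\dot\psi=Bv_1$, $\dot\chi=Bv_\parallel$. In terms of the \emph{complex gyration velocity} $u\equiv v_z+iv_1$, \eq{eq:motion} becomes
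\begin{equation}
\dot u=iBu-i\dot\beta v_\parallel,\qquad \dot v_\parallel=\dot\beta v_1,\qquad
\dot\beta=\im(\Lambda\dot\Psi/\Psi).
\end{equation}
Introducing the local transit frequency $\gamma\equiv v/L\asymp vb/|\chi|$, we have, for $|\chi|\ge v$,
\begin{equation}
|\dot u-ibu|+|\dot v_\parallel|\lesssim v\gamma,\qquad
|\dot\beta|+|\dot b/b|+|\dot\chi/\chi|\lesssim\gamma .
\label{eq:slow}
\end{equation}

At fixed $\calE$ and $p_z$ the invariant measure is $d\sigma=dx\,dy\,d\alpha/2\pi$, where $\alpha$ is the direction of $\dot\zeta$. Because $v_z=p_z-\psi$, the product $d\psi\,d\alpha$ is $v$ times the element of solid angle $d^2\hat v$ of the three-dimensional velocity. In a cusp, therefore,
\begin{equation}
d\sigma=\frac{2v\,d\chi}{B^2}\frac{d^2\hat v}{4\pi}
=\left[1+O(v/|\chi|)\right]\frac{2vL\,db}{b^2}\frac{d^2\hat v}{4\pi}.
\label{eq:sigma}
\end{equation}
The averages of $|u|^2$ and $|u|^4$ over the sphere are $2v^2/3$ and $8v^4/15$.

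The flux of $\sigma$ across a line of constant $\chi$ is $O(v^2/b)$, which vanishes as $|\chi|\to\infty$. The orbits that strike a dipole in finite time thus have measure zero, and can be ignored.

\subsection{Reflection in the exponential field}
\label{sec:refl}

The remainder of this section is needed only in Sec.~\ref{sec:mono}, and concerns the exponential field with $p_z=0$. A shift of $x$ is equivalent to a change of speed and time scale \cite{dc99}, so we may take $v=1$. After a shift of origin, $\psi=e^x\sin y$, $B=e^x$, and
\begin{equation}
\ddot x=-\psi^2,\qquad \ddot y=-B^2\sin y\cos y,\qquad \dot x^2+\dot y^2+\psi^2=1 .
\label{eq:exp}
\end{equation}
We exclude the orbits running exactly along a cusp axis. On all others $x(t)$ is strictly concave.

To bound the duration of a reflection, let $\Theta\equiv B^2/(1+B^2)$ and $\Xi\equiv\Theta\dot y\sin y\cos y$. Then
\[
\dot\Xi=\Theta\left[\dot y^2(1-2\sin^2y)-\psi^2\cos^2y+2(1-\Theta)\dot x\dot y\sin y\cos y\right].
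\]
Since $\Theta\sin^2y\le\psi^2$ and $2|\dot y\sin y|\le\frac12\dot y^2+2\sin^2y$, we have $\dot\Xi\ge\frac12\Theta\dot y^2-5\psi^2$. Hence
\begin{equation}
\frac{d}{dt}(\Xi-6\dot x)\ge\tfrac12\Theta(1-\dot x^2).
\label{eq:escape}
\end{equation}
If $\dot x$ stayed positive, the right-hand side would be positive and increasing, which is impossible because $\Xi-6\dot x$ is bounded. The same argument applies backward in time. Every orbit therefore has a unique \emph{apex}, where $\dot x=0$. We place it at $t=0$ and denote values there by the subscript m.

As long as $B\ge B_{\rm m}/2$ we have $\Theta\ge\Theta_{\rm m}/4$. Integrating \eq{eq:escape}, with $|\Xi|\le\Theta_{\rm m}$, then gives
\[
|\dot x|\ge\min\{\tfrac12,\ \Theta_{\rm m}(|t|/64-\tfrac13)\}.
\]
Thus $B$ falls to $B_{\rm m}/2$ within a time $t_*\lesssim1+1/B_{\rm m}$. By concavity, $|\dot B/B|\ge(\ln2)/t_*$ for $|t|\ge t_*$. Splitting the time integrals at $\pm t_*$, we find
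\begin{equation}
\int_{B\le2B_1}B\,dt\lesssim B_1\qquad\text{for any }B_1\ge1,
\label{eq:shallowtime}
\end{equation}
\begin{equation}
\left|\int_0^tB^{-j}dt'\right|\lesssim B(t)^{-j}\qquad\text{for }B_{\rm m}\ge1,\quad j=1,2.
\label{eq:deeptime}
\end{equation}

We label orbits by their apexes. The invariant measure then factorizes as $dx\,dy\,d\alpha=d\Gamma\,dt$, where $d\Gamma=dy\,d\dot y$ is the flux through the section $\dot x=0$. One cell, $|y|\le\pi/2$, carries a total flux $2\pi$. On the section put $\psi=\cos\vartheta$ and $\dot y=\sin\vartheta$, so that $d\Gamma=\cos^2\vartheta\,d\vartheta\,dB_{\rm m}/(B_{\rm m}^2\cos y)$. For $B_{\rm m}\ge2$, integration over $\vartheta$ gives
\begin{equation}
d\Gamma=\pi\left[1+O(B_{\rm m}^{-2})\right]\frac{dB_{\rm m}}{B_{\rm m}^2}.
\label{eq:flux}
\end{equation}

\subsection{Orbits deep in a cusp}
\label{sec:deep}

Now consider the part of an orbit on which $B$ exceeds a sufficiently large constant, so that $y=O(1/B)$. We shall need the gyrophase with a small \emph{absolute} error, and this requires the magnetic moment to one order beyond the usual. The method is that of higher-order adiabatic invariants \cite{kruskal62}. We carry it out explicitly to make the errors uniform in the depth $B_{\rm m}$.

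In the Liouville--Green variables $Y\equiv B^{1/2}y$ and $Z\equiv B^{-1/2}(\dot y+\dot xy/2)$, \eq{eq:exp} gives
\begin{equation}
\dot Y=BZ,\qquad \dot Z=-BY+QY/B,
\label{eq:YZ}
\end{equation}
where
\[
Q=\frac{\ddot x}{2}-\frac{\dot x^2}{4}+B^2\left(1-\frac{\sin2y}{2y}\right)
=-\frac{\dot x^2}{4}+\frac{BY^2}{6}+O(B^{-2}).
\]
Write $Y-iZ=M^{1/2}e^{i\theta}$. Then $BM\lesssim1$ and $\dot M=QB^{-2}\,d(Y^2)/dt$. The two explicit terms of $Q$ cancel in the derivative of
\[
M_*\equiv M+\frac{\dot x^2Y^2}{4B^2}-\frac{Y^4}{12B}=M\left[1+O(B^{-2})\right],
\]
leaving $\dot M_*=O(M/B^2)$. At the apex, energy conservation gives $B_{\rm m}M=1+O(B_{\rm m}^{-2})$. Integrating $d\ln M_*/dt$ with the aid of \eq{eq:deeptime}, we obtain
\begin{equation}
M=B_{\rm m}^{-1}\left[1+O(B^{-2})\right].
\label{eq:M}
\end{equation}

The oscillation in the parallel velocity is removed by defining $S\equiv\frac12YZ-\dot x$. From Eqs.~(\ref{eq:exp}) and (\ref{eq:YZ}),
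\begin{align*}
1-S^2&=BZ^2+\psi^2+\frac{\dot x^2Y^2}{4B}-\frac{Y^2Z^2}{4}=BM\left[1+O(B^{-2})\right],\\
2\dot S&=B(Z^2-Y^2)+\frac{QY^2}{B}+2\psi^2=BM\left[1+O(B^{-2})\right],
\end{align*}
where we have used $\psi^2=BY^2[1+O(B^{-2})]$. Define $\tau$ by $S=\tanh(\tau/2)$. These relations give $\dot\tau=1+O(B^{-2})$. Together with \eq{eq:M} they also give $\dot\theta=B+O(1/B)=2B_{\rm m}\dot S+O(1/B)$. A second use of \eq{eq:deeptime} now yields
\begin{equation}
t=t_0+\tau+O(B^{-2}),\qquad \theta=\theta_0+2B_{\rm m}S+O(B^{-1}),\qquad
B=B_{\rm m}(1-S^2)\left[1+O(B^{-2})\right],
\label{eq:orbit}
\end{equation}
with constants $t_0$ and $\theta_0$. To within $O(1/B)$,
\begin{equation}
v_y=-(1-S^2)^{1/2}\sin\theta,\qquad v_z=-(1-S^2)^{1/2}\cos\theta,\qquad
\dot v_x=-(1-S^2)\cos^2\theta .
\label{eq:vel}
\end{equation}

\section{Quasilinear diffusion coefficient}
\label{sec:QL}

We return to the three fields with general $v$ and $p_z$. The wave is a uniform electric field $\re(\Ev e^{-i\omega t})$, and $D$ is quadratic in $\Ev$, so we normalize $|\Ev|=1$. The power given to a particle is $\re(fe^{-i\omega t})$, with $f\equiv\Ev\cdot\mathbf{v}$.

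The coefficient $D$ is half the time integral of the autocorrelation of this power, averaged over the wave phase and over $d\sigma/\Sigma$. For the ring, $\Sigma$ is the accessible area, and for the other two fields it is the limiting value $\pi a^2$. This is the definition of Ref.~\cite{dc99}, where the power differs from ours only by a total time derivative.

The unperturbed flow acts on $L^2(\sigma)$ as a unitary group $e^{itA}$, whose generator $A=-i\,d/dt$ is self-adjoint \cite{koopman31}. By the Wiener--Khinchin theorem, $D(\lambda)\,d\lambda$ is $\pi/2\Sigma$ times the spectral measure of $f$. We define $G$ by \eq{eq:Dform}, with an extra factor $\pi a^2/\Sigma$ on the right-hand side in the case of the ring. Then
\begin{equation}
\int|h(\lambda)|^2G(\lambda)\,d\lambda=\frac{3\pi}{8nv^3}\|Ah(A)f\|^2
\label{eq:spec}
\end{equation}
for any smooth \emph{window} $h$ with compact support in $\lambda>0$. The norm equals $\|h(A)\dot f\|$ if $\dot f\in L^2$. In a closed system with a mixed phase space $G$ is not known to be an ordinary function, but the band averages (\ref{eq:spec}) always exist. For the ring they include all correlations between successive reflections.

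In the two unbounded geometries $f$ is bounded but not square integrable. We then interpret $h(A)f$ as a convolution along the orbit with the Fourier transform of $h$. We shall see that $f$ is the sum of a function in $L^2$ and a function whose time derivative is in $L^2$. Consequently \eq{eq:spec} is finite, and $G$ has finite weight on bounded intervals.

\section{Finite bandwidth}
\label{sec:band}

Let $h$ be supported in $|\lambda-\omega|\le\Delta$, with $|h^{(j)}|\lesssim\Delta^{-j}$ for $j\le4$. Let $\chi_{\rm r}>0$ be the resonance point, $b(\chi_{\rm r})=\omega$, and define
\begin{equation}
\epsilon\equiv\frac{v}{\omega L(\omega)}\asymp\frac{v}{\chi_{\rm r}},\qquad
\rho\equiv\frac{\Delta}{\omega},\qquad
\delta\equiv\left(\frac{\epsilon}{\rho}\right)^{1/2}+\frac{\epsilon}{\rho^2}.
\label{eq:delta}
\end{equation}
We assume that $\epsilon$ is below a fixed small constant and that $\epsilon^{1/2}\le\rho\le\frac14$. The relative error will be $O(\delta)$. It is small as soon as $\Delta\gg(\omega v/L)^{1/2}$, which is the inverse of the time taken to cross the resonance. All squared norms contain a common factor $n$, which we omit from estimates.

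\subsection{Localization of the spectrum}

We first show that, for a quantity which nearly rotates at a local frequency, $A$ may be replaced by that frequency. Suppose that $g\in L^2$ obeys $\dot g=i\Omega g+r$, with $\Omega$ a real function on phase space. For nonreal $s$,
\begin{equation}
(A-s)\frac{g}{\Omega-s}=g-\frac{ir}{\Omega-s}+\frac{i\dot\Omega g}{(\Omega-s)^2}.
\label{eq:res}
\end{equation}

We use the Helffer--Sj\"ostrand formula \cite{hs89,davies95}. It states that, for any self-adjoint $A$,
\[
h(A)=\frac1\pi\int\frac{\partial\tilde h}{\partial s^*}\,(A-s)^{-1}\,d^2s .
\]
Here $\tilde h(s)$ is $\sum_{j\le3}h^{(j)}(\re s)(i\im s)^j/j!$, multiplied by a smooth cutoff that equals one near the real axis and vanishes for $|\im s|\ge\Delta$. Thus $|\partial\tilde h/\partial s^*|\lesssim|\im s|^3/\Delta^4$. On the support of $\tilde h$ we have $|\Omega-s|\gtrsim R\,|\im s|/\Delta$, where $R\equiv|\Omega-\omega|+\Delta$. Apply $(A-s)^{-1}$, whose norm is at most $1/|\im s|$, to \eq{eq:res}, and integrate over $s$. The result is
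\begin{equation}
\|h(A)g-h(\Omega)g\|\lesssim\|r/R\|+\|\dot\Omega g/R^2\| .
\label{eq:loc}
\end{equation}
No information about the long-time behavior of orbits has been used.

Now let $g=\sum_{|k|\le2}g_k$, where the \emph{harmonics} $g_k\in L^2$ are supported in $|\chi|\ge v$. Suppose that they satisfy
\begin{equation}
|g_k|\lesssim V,\qquad |\dot g_k-ikbg_k|\lesssim V\gamma,\qquad
\|V\gamma\|^2\lesssim\epsilon\,\omega^2W^2 ,
\label{eq:hyp}
\end{equation}
the norm being taken over their support. The envelope $V$ will be either $v$ or $v^2/L$, and $W^2\equiv V(\chi_{\rm r})^2v\chi_{\rm r}/\omega^2$.

We use \eq{eq:loc} with $\Omega=kb$. The region $|kb-\omega|\le\omega/2$ occurs only for $k=1,2$. There $\gamma\asymp\epsilon\omega$ and, after integration over $\hat v$, $V^2d\sigma\asymp W^2db/\omega$. Its contributions to the squares of the two norms in \eq{eq:loc} are therefore $O(W^2\epsilon^2/\rho)$ and $O(W^2\epsilon^2/\rho^3)$. Everywhere else $R\gtrsim\omega+|k|b$, so both integrands are $O(V^2\gamma^2/\omega^2)$ and contribute $O(\epsilon W^2)$. Hence
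\[
\|h(A)g_k-h(kb)g_k\|\lesssim\delta\rho^{1/2}W,\qquad \|h(kb)g_k\|\lesssim\rho^{1/2}W .
\]
The function $h(kb)$ vanishes for $k\le0$, and $h(b)$ and $h(2b)$ have disjoint supports. It follows that
\begin{equation}
\|h(A)g\|^2=\sum_{k=1,2}\int|h(kb)g_k|^2d\sigma+O(\delta\rho W^2).
\label{eq:local}
\end{equation}
This remains true if we add to $g$ any function $g'$ with $\|h(A)g'\|^2\lesssim\epsilon W^2$. We call such a function \emph{negligible}. It is sufficient that either $\|g'\|^2$ or $\|\dot g'\|^2/\omega^2$ be $O(\epsilon W^2)$.

\subsection{General polarization}
\label{sec:general}

Fix a smooth function $\eta$, equal to $0$ for arguments below $1$ and to $1$ for arguments above $2$. Here its argument is $|\chi|/v$. The harmonics of $\eta f$ are
\[
g_1=\tfrac12\eta(\widetilde E_z-i\widetilde E_1)u,\qquad
g_{-1}=\tfrac12\eta(\widetilde E_z+i\widetilde E_1)u^*,\qquad
g_0=\eta\widetilde E_\parallel v_\parallel .
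\]
By \eq{eq:slow}, the first two conditions (\ref{eq:hyp}) hold with $V=v$. So does the third, because
\[
\|V\gamma\|^2\lesssim v^5\int_v^\infty\frac{d\chi}{\chi^2}=v^4\asymp\epsilon\,\omega^2W^2 .
\]

The remainder $(1-\eta)f$ covers the interior and the zone of nonadiabatic reflection. Its time derivative is $O(vB)$ and is supported in $|\chi|\le2v$. But $\int B^2d\sigma$ over this region is simply an area in the $\Psi$ plane, equal to $8v^2$ on each sheet. The squared norm of the derivative is thus $O(v^4)$, and the remainder is negligible.

We apply \eq{eq:local} with the window $\lambda h(\lambda)/\omega$ and evaluate the integral by \eq{eq:sigma}. Each cusp contributes
\[
\tfrac13v^3\,|\widetilde E_z-i\Ev\cdot\mathbf{e}_1|^2\int|h|^2L(\lambda)\,d\lambda
\]
to $\|Ah(A)f\|^2$. Here $\mathbf{e}_1$ may be taken on the axis, where it is tangential to the wall and alternates in sign from cusp to cusp. The mean of the polarization factor over the $2n$ cusps is
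\begin{equation}
E_\perp^2=\begin{cases}
|\widetilde E_z|^2+\frac12(|\widetilde E_x|^2+|\widetilde E_y|^2)&\text{(ring)},\\
|\widetilde E_z|^2+|\widetilde E_y|^2&\text{(fence, exponential field)}.
\end{cases}
\end{equation}
Substituting in \eq{eq:spec}, we find that \emph{in all three fields, and for all free particles,}
\begin{equation}
\int|h|^2\left[G(\lambda)-\frac{\pi}{4}E_\perp^2L(\lambda)\right]d\lambda
=O\!\left(\delta\,\Delta\,L(\omega)\right).
\label{eq:resultA}
\end{equation}

Equations~(\ref{eq:b}) and (\ref{eq:L}) make this explicit at every $n$. In the fence $L\to1$ for $\omega\ll1$, while $L\sim\frac12\omega^{-1/2}$ for $\omega\gg1$ in both fence and ring. The band-averaged $D$ of the fence thus changes from $\omega^{-2}$ to $\omega^{-5/2}$ as the resonance moves into the near field of a single dipole.

\subsection{Electric field normal to the wall}

For $\Ev=\mathbf{e}_x$ in the fence or the exponential field, $E_\perp$ vanishes and \eq{eq:resultA} gives only an upper bound. We therefore work with the acceleration $\dot f=v_z\re\Psi'$.

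Write $\Psi'=P(\Psi)$, where $P=\Psi(1-\Psi^2)^{1/2}$ or $P=\Psi$. As $P$ is imaginary on the axis, $\re\Psi'=c\psi$, with $c\equiv\int_0^1\re P'(s\psi+i\chi)\,ds$. On the axis $P'=1/L$. In the fence $P''$ is bounded in the strip and $1/L\asymp(1+\chi^2)^{1/2}$, and in the exponential field $c=1$. In either case, for $|\chi|\ge v$,
\[
c=L^{-1}\left[1+O(v/|\chi|)\right],\qquad \dot c=O(\gamma/L).
\]
Eliminating $\psi$ by \eq{eq:motion} gives the exact decomposition
\begin{equation}
\dot f=c\,v_z(p_z-v_z)
=c\left[\tfrac12p_z(u+u^*)-\tfrac14(u^2+u^{*2})-\tfrac12|u|^2\right].
\label{eq:harm}
\end{equation}
Its harmonics obey the first two conditions (\ref{eq:hyp}) with $V=v^2/L$. Now $V^2d\sigma\asymp v^5d\chi/\chi^2$, so $W^2\asymp v^5/\chi_{\rm r}\asymp\epsilon v^4$.

We cut $\dot f$ off smoothly at $|\chi|\asymp v$, as before, and also at $|\chi|\asymp\chi_{\rm r}/\epsilon$. The piece beyond the second cutoff has squared norm $O(\epsilon v^5/\chi_{\rm r})$, and is negligible. In $|\chi|\le2v$ we have $B\lesssim v$ and $|\Psi''|\lesssim B$, so the inner piece is $O(vB)$ and its time derivative is $O(v^2B)$. The latter has squared norm $O(v^6)$. Since $v\lesssim\epsilon\omega$, this piece too is negligible. On the middle piece $\gamma\lesssim\epsilon\omega\max(1,|\chi|/\chi_{\rm r})$, whence
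\[
\|V\gamma\|^2\lesssim\epsilon^2\omega^2v^5\left(\frac1v+\frac{1}{\epsilon\chi_{\rm r}}\right)
\lesssim\epsilon\,\omega^2W^2 .
\]

Thus \eq{eq:local} applies, with $g_1=cp_zu/2$ and $g_2=-cu^2/4$ at the resonances. By \eq{eq:sigma}, each cusp contributes
\[
\int|h|^2\left[\frac{p_z^2v^3}{3L(\lambda)}+\frac{2v^5}{15L(\lambda/2)}\right]\frac{d\lambda}{\lambda^2}
\]
to $\|h(A)\dot f\|^2$. We conclude that \emph{for a normal electric field}
\begin{equation}
\int|h|^2\left\{G_x(\lambda)-\frac{\pi}{4\lambda^2}
\left[\frac{p_z^2}{L(\lambda)}+\frac{2v^2}{5L(\lambda/2)}\right]\right\}d\lambda
=O\!\left(\frac{\delta\,\Delta\,v^2}{\omega^2L(\omega)}\right).
\label{eq:resultB}
\end{equation}
The corresponding $D$ falls as $\omega^{-4}$ for $v\ll\omega\ll1$, and in the fence as $\omega^{-7/2}$ for $\omega\gg1$. The first term in the square brackets arises because the guiding center follows the field line $\psi=p_z$, which is inclined to the axis. The second arises because the convergence of a line cusp is confined to one plane, so that the mirror force oscillates at twice the cyclotron frequency.

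\subsection{Heating rate}

In the exponential field, scale invariance makes $G$ depend only on $\omega/v$ and $p_z/v$. A spread of speeds then does the work of a spread of frequencies, and the preceding results apply to a monochromatic wave.

Take a Maxwellian of interior density $n_0$ and temperature $T$. The heating rate per unit length is $-2\pi\Sigma\int D\,(\partial\bar f/\partial\calE)\,d\calE\,dp_z$, where $\bar f$ is the distribution function \cite{dc99}. The part due to free particles, per unit area of wall, is
\[
\mathcal{P}=\frac{2n_0}{3\pi T\omega^2}\langle v^3G\rangle ,
\]
with $v$ Maxwellian and $p_z/v$ uniform on $[-1,1]$. Cross terms between the components of $\Ev$ vanish, by the symmetries $y\mapsto-y$ and $(y,p_z)\mapsto(y+\pi,-p_z)$.

In the variable $s=T^{1/2}/v$, which is proportional to $\omega/v$, the weight multiplying $G$ is proportional to $s^{-7}\exp(-1/2s^2)\,ds$. Its square root is smooth, so a partition of unity divides it into windows with $\rho=\frac14$. We apply Eqs.~(\ref{eq:resultA}) and (\ref{eq:resultB}) to each window and sum. The range where $\omega/v$ is bounded has exponentially small weight. With $\bar v$ the mean speed, $\langle v^3\rangle=4T\bar v$ and $\langle v^5\rangle=24T^2\bar v$. Restoring physical units, we obtain
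\begin{equation}
\mathcal{P}\simeq\frac{2n_0q^2\bar v}{3m\omega^2}
\left(|\widetilde E_y|^2+|\widetilde E_z|^2+\frac{22}{5}\,\epsilon_T^2|\widetilde E_x|^2\right),
\qquad \epsilon_T\equiv\frac{n}{\omega a}\left(\frac Tm\right)^{1/2}.
\label{eq:heat}
\end{equation}
Each term has relative error $O(\epsilon_T^{1/2})$. The tangential terms involve neither the strength nor the spacing of the magnets.

\section{Monochromatic transit-time factor}
\label{sec:mono}

We now specialize to the problem for which \eq{eq:G1D} was proposed, and remove the band average. The conventions are those of Sec.~\ref{sec:refl}, so that $v=1$ and $\omega=2w/\pi$. Each orbit crosses the apex section once, and the flow is a translation in $t$. Equation~(\ref{eq:spec}) therefore gives $G$ as an ordinary function,
\begin{equation}
G_l=\frac{3}{16\pi}\int d\Gamma\left|\int_{-\infty}^\infty\dot v_l\,e^{-i\omega t}dt\right|^2,
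\qquad l=x,y,z,
\label{eq:Gscatt}
\end{equation}
where $d\Gamma$ is integrated over one cell.

\subsection{Low-frequency limit and sum rule}

Since $\dot v_x=-\psi^2$ never changes sign, $G_x(w)\le G_x(0)$. At $\omega=0$ the modulus of the inner integral is the sum of the incoming and outgoing normal speeds. The flux through a distant line $x={\rm const}$ is $dy\,d\dot y$ in either direction, so each of these speeds has mean $\pi/4$ and mean square $2/3$. The Cauchy--Schwarz inequality places the mean square of their sum between $\pi^2/4$ and $8/3$, whatever their correlation. Hence
\begin{equation}
0.925<\frac{3\pi^2}{32}\le G_x(0)\le1 .
\label{eq:low}
\end{equation}

Next, $\int\psi^4dx=\frac14$ over the accessible range of $x$, for almost every $y$. Parseval's theorem applied to \eq{eq:Gscatt} then gives
\begin{equation}
\int_0^\infty G_x\,dw=\frac{3\pi}{32}\int\psi^4\,dx\,dy\,d\alpha=\frac{3\pi^3}{64}.
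\label{eq:sum}
\end{equation}
Direct integration of \eq{eq:G1D} gives the same number. The one-dimensional model thus has exactly the right total spectral weight, and nearly the right Fermi limit.

\subsection{High-frequency limit}

Let $g$ stand for $v_y$, $v_z$ or $\dot v_x$. Put $j=1$ in the first two cases and $j=2$ in the third. Let $F\equiv\int g\,e^{-i\omega t}dt$, which for $v_y$ is defined by one integration by parts. Fix $\varsigma$ with $0<\varsigma<\frac12$, on which constants may now depend, and set $B_1\equiv\omega^{(4+2\varsigma)/5}$. Then $B_1/\omega$ is a negative power of $\omega$. We divide each orbit into a shallow and a deep part by the cutoff $\eta(B/B_1)$.

On the shallow part we use the closed polynomial system
\[
\dot\psi=\psi\dot x+C\dot y,\qquad \dot C=C\dot x-\psi\dot y,\qquad
\ddot x=-\psi^2,\qquad \ddot y=-\psi C,
\]
where $C\equiv B\cos y$. Each time derivative raises the degree in $C$ by at most one, and produces only terms containing $\psi$ or $C$. The other variables are bounded by one. For $N\ge1$, the $N$th derivative of $(1-\eta)g$ is therefore bounded by a constant, depending on $N$, times $BB_1^{N-1}$. We integrate by parts $N$ times and use \eq{eq:shallowtime}. The shallow contribution to $F$ is then $O((B_1/\omega)^N)$ for every $N$, uniformly over all orbits. In particular, orbits with $B_{\rm m}\le B_1$ can be discarded.

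On the deep part we substitute Eqs.~(\ref{eq:orbit}) and (\ref{eq:vel}) and take $\tau$ as the variable of integration. The error in the integrand is $O(1/B+\omega/B^2)$. By \eq{eq:deeptime}, the error in $F$ is $O(\omega/B_1^2)$. Expanding in powers of $e^{i\theta}$, we are left with integrals of the form
\begin{equation}
I_j(\kappa)\equiv\int_{-\infty}^\infty(1-S^2)^{j/2}e^{i\kappa S-i\omega\tau}d\tau,
\qquad S=\tanh(\tau/2),
\end{equation}
except that they still contain the cutoff $\eta(B_{\rm m}(1-S^2)/B_1)$. One of them has $\kappa=2jB_{\rm m}$ and a coefficient of modulus $2^{-j}$. The others have $\kappa=0$ or $\kappa=-2jB_{\rm m}$.

The cutoff may be replaced by one. Indeed, wherever it differs from one, all $\tau$ derivatives of $\kappa S$ are $O(B_1)$. Repeated integration by parts shows that the change is again $O((B_1/\omega)^N)$.

A stationary-phase evaluation of $I_j$ would have to deal with the interference of the inward and outward resonances, and with their merging at the apex. Both complications can be avoided. One integration by parts gives
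\begin{equation}
I_j(\kappa)=\frac\kappa\omega J_j(\kappa)+O(1/\omega),\qquad
J_j(\kappa)\equiv\int_{-1}^1(1-S^2)^{j/2}e^{-i\omega\tau(S)}e^{i\kappa S}dS .
\end{equation}
The derivative of the phase in $J_j$ is $\kappa-2\omega/(1-S^2)$. For $\kappa\le\omega$ its modulus is at least $(\omega+|\kappa|)/2$. Both it and the amplitude are monotonic on either side of $S=0$, so a further integration by parts yields
\begin{equation}
|J_j(\kappa)|\lesssim(\omega+|\kappa|)^{-1}\qquad(\kappa\le\omega).
\label{eq:Jbound}
\end{equation}
The terms with $\kappa\le0$ are therefore $O(1/\omega)$, and for $B_{\rm m}>B_1$ we have
\begin{equation}
\omega|F|=B_{\rm m}|J_j(2jB_{\rm m})|+O(\omega^2/B_1^2).
\label{eq:F}
\end{equation}

By \eq{eq:flux}, these orbits carry a flux $O(1/B_1)$. The error term in \eq{eq:F} thus has norm $O(\omega^2B_1^{-5/2})=O(\omega^{-\varsigma})$ in $L^2(d\Gamma)$. In the square of the main term, the factor $B_{\rm m}^2$ cancels the weight in \eq{eq:flux}. What remains is
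\[
\frac{\pi}{2j}\left[1+O(B_1^{-2})\right]\int_{2jB_1}^\infty|J_j|^2d\kappa .
\]
By \eq{eq:Jbound}, extending this integral to the whole real line changes it by $O(1/\omega)$. But $J_j$ is a Fourier transform in $S$, so Parseval's theorem evaluates the extended integral exactly:
\begin{equation}
\omega^2\int|F|^2d\Gamma=\frac{\pi^2}{j}\int_{-1}^1(1-S^2)^jdS+O(\omega^{-\varsigma}).
\end{equation}
The constant is $4\pi^2/3$ for $j=1$ and $8\pi^2/15$ for $j=2$.

Inserting these values in \eq{eq:Gscatt}, we find that, \emph{for every} $\varsigma<\frac12$,
\begin{equation}
G_x(w)=\frac{\pi^3}{40w^2}\left[1+O(w^{-\varsigma})\right],\qquad
G_y(w),\;G_z(w)=\frac\pi4+O(w^{-\varsigma}).
\label{eq:resultC}
\end{equation}
This establishes \eq{eq:main}. The constants agree with those given by Eqs.~(\ref{eq:resultA}) and (\ref{eq:resultB}) for $L=1$ and $p_z=0$, which were found without integrating any orbit.

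\section{Discussion}
\label{sec:disc}

The contrast between Eqs.~(\ref{eq:G1D}) and (\ref{eq:resultC}) can be understood by counting powers of $w$. Only a fraction of order $1/w$ of the incident particles reach resonance. Each of them, however, stays in phase with a tangential field for about $w^{1/2}$ wave periods. Its squared energy step is then about $w$ times that of a Fermi reflection, and the two factors cancel. For a normal field, the coupling is reduced by the ratio of gyroradius to scale length, which supplies the further factor $w^{-2}$.

Reference~\cite{dc99} illustrated its theory with the ECRIN source, taking $a=6$~cm, $n=6$, $K=1.5\times10^{-5}$~T\,m$^2$, a frequency of 2.45~GHz, and 5~eV electrons. These give $w\approx182$ and $G_{\rm 1D}\approx5.5\times10^{-155}$. The leading term of \eq{eq:resultC} gives instead $G_x\approx2.3\times10^{-5}$. In the units of Sec.~\ref{sec:H0} the frequency is $\omega\approx0.58$, so \eq{eq:Lfence} gives $L(\omega)\approx0.73$ and $L(\omega/2)\approx0.90$. The leading terms for the fence are then $G_x\approx2.6\times10^{-5}$ at $p_z=0$, and $G_y=G_z\approx0.58$. We have not evaluated the constants in the error terms, so these figures are asymptotic estimates.

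The finding of Ref.~\cite{dc99} that \emph{nonresonant} heating is negligible at such frequencies is supported by our bound on the shallow part of the orbit. It does not follow that the total diffusion coefficient of the free particles is similarly small. Nor is it safe to drop the tangential field on the ground that a nearby conducting wall makes it weak. With the above numbers, a tangential component of $1\%$ of the normal one already dominates the heating.

Our results concern the quasilinear coefficient itself, and so hold to lowest order in the wave amplitude. We have not proved that the long-time evolution obeys the diffusion equation, which still rests on the phase randomization argued for in Ref.~\cite{dc99}. The formulas for a single frequency and a single energy are proved only for the exponential field with $p_z=0$. As in Ref.~\cite{dc99}, collisions, collective fields and trapped particles are omitted. In a real device the resonance must also lie inside the vessel, which for the second harmonic requires only half the field needed for the fundamental.

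\section{Conclusion}

We have determined the high-frequency energy diffusion coefficient of free particles in a multicusp field from the two-dimensional motion. It decays as a power of the frequency, with explicit coefficients and controlled errors. The exponential transit-time factor of the one-dimensional model is replaced by $\pi^3/(40w^2)$ for a normal electric field, and the corresponding factor for a tangential field is $\pi/4$. The one-dimensional model nevertheless satisfies the exact sum rule and is accurate in the Fermi limit.

The calculation is possible because the nonintegrable part of the motion enters only through norms of time derivatives, which flux coordinates make easy to bound. The results are therefore unaffected by the stable islands known to exist in this geometry \cite{dc99}.

\end{document}
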